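\documentclass[aps,pra,onecolumn,amsmath,amssymb]{revtex4-2}
\begin{document}

\title{Exact wave structure of a one-dimensional Mott insulator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A one-dimensional Mott insulator in a shallow lattice shows interference peaks, together with one-body correlations that oscillate as they decay~\cite{yu}. These observations have been described by fits and simulations. Here, we solve the continuum problem for impenetrable bosons at unit filling, for a lattice of any depth and shape. The one-body correlation function at all distances is a convergent series of explicit Wronskians of Bloch waves. The solution shows that the lowest hole of the insulator has exactly the wave function of an ideal condensate, and that the oscillating part of the correlations decays at the same rate and with the same power as the smooth part. It also yields gapped Mott states with arbitrarily high and narrow side peaks. For finite interactions, including a trap and finite temperature, we prove a lower bound on the ratio of the side peak to the central peak that the ideal condensate saturates. The wave character of a Mott insulator is thus a leading-order property.
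\end{abstract}

\maketitle

Time-of-flight interference is the most direct probe of coherence in a lattice gas, and its loss was the first signature of the transition from a superfluid to a Mott insulator (MI)~\cite{greiner}. The loss is not complete. In deep lattices, virtual particle-hole pairs leave a residual pattern~\cite{kashurnikov,gerbier}, which strong-coupling expansions and tensor-network simulations of the Bose-Hubbard model describe well~\cite{freericks,vatre}. Recently, Yu \emph{et al.}~\cite{yu} observed pronounced side peaks for a gapped one-dimensional (1D) gas pinned by a shallow lattice. They fitted the correlation function to $[1+A\sin(2\pi r/a)]e^{-r/(a\xi)}$, reproduced it by quantum Monte Carlo, and associated the oscillation with the subleading harmonic in Haldane's description of 1D fluids~\cite{haldane}.

An analytic theory of this regime must keep all Bloch bands and the structure inside a unit cell. The Bose-Hubbard model keeps one band. The sine-Gordon theory of pinning~\cite{buchler} has exact form factors~\cite{lukyanov}, but applies only to weak lattices and low energies. For impenetrable bosons, the Bose-Fermi mapping~\cite{girardeau} identifies the Mott gap with a band gap~\cite{linwu} and expresses correlations as determinants~\cite{lenard,pezer,settino}. In a continuous lattice, however, the coherence of the MI has been obtained numerically~\cite{wei,astrakharchik,mikkelsen}, while rigorous decay bounds are known for tight-binding models~\cite{aizenman}. To our knowledge, no explicit solution has been given for the interference pattern of a continuum MI.

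In this work, we give such a solution for impenetrable bosons. It extends the Cauchy-determinant form factors of the uniform gas~\cite{korepin} to an arbitrary periodic potential. We use it to bound the peak heights and to determine $\xi$ and the full periodic modulation. We then prove an inequality that ties the side peaks to the central peak at any interaction strength. All derivations are in the Supplemental Materials (Secs.~A--E).

We measure energies in recoil units $E_{\rm r}$ and momenta in units of $\hbar k_{\rm L}$, so that the lattice spacing is $a=\pi$ and the side peaks lie at $k=2m$. The Hamiltonian is
\begin{equation}
\hat H=\sum_{i=1}^N\left[-\partial_i^2+V(x_i)\right]+g_{\rm 1D}\sum_{i<j}\delta(x_i-x_j),
\end{equation}
with $V$ real, smooth and $a$-periodic. The experiment has $V=V_x\sin^2x$, and at unit filling the Lieb-Liniger parameter is $\gamma=g_{\rm 1D}a/2$. We write $g^{(1)}(x,y)=\langle\hat\Psi^\dagger(x)\hat\Psi(y)\rangle$. The average of $g^{(1)}(x,x+r)$ over a cell is $G^{(1)}(r)$, and its Fourier transform is the momentum distribution $n(k)$.

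The solution uses only single-particle data. Let $\psi_k$ be the Bloch waves of $h=-\partial^2+V$, with energies $E(k)$ in the extended-zone scheme and unit mean square over a cell. The lowest band $|k|<1$ spans $[E_0,E_1]$, and the next band starts at $E_2$. We assume that the gap $E_{\rm g}=E_2-E_1$ is open, as it is for every $V_x>0$. The edges $E_0$ and $E_1$ have real wave functions $u_0>0$ and $u_1$, and effective masses $M_0,M_1>0$ in units of the bare mass. We denote Wronskians by $W$, with $W(\chi,\phi)=\chi\phi'-\chi'\phi$, and set
\begin{equation}
R(E)=(E-E_0)(E-E_1),\qquad Z=\frac{\sqrt{M_0M_1}}{E_1-E_0}.
\end{equation}

Our main result concerns the ground state at $\gamma=\infty$ of $N$ atoms on a ring of $N$ cells, as $N\to\infty$ through even values. For all $x$ and $y$,
\begin{equation}
g^{(1)}(x,y)=Z\sum_{j=0}^\infty\frac{4^j}{j!\,(j+1)!}
\int_{|k_i|<1}\prod_{i=0}^{j}\frac{dk_i}{2\pi}\int_{|p_l|>1}\prod_{l=1}^{j}\frac{dp_l}{2\pi}\;
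\overline{F_j(x)}\,F_j(y),
\label{series}
\end{equation}
where
\begin{equation}
F_j(x)=\frac{W(u_0,u_1,\psi_{k_0},\dots,\psi_{k_j},\psi_{p_1},\dots,\psi_{p_j})(x)}
{\prod_i|R(E(k_i))|^{1/2}\,\prod_lR(E(p_l))^{1/2}\,\prod_{i,l}[E(p_l)-E(k_i)]}.
\label{F}
\end{equation}
The $j$th term collects the final states with $j+1$ holes in the lowest band and $j$ particles in higher bands. The series converges absolutely at every lattice depth (Secs.~A and B).

We first identify the matter wave inside the insulator. On a ring with an even number of cells, and for any even $N$ up to unit filling, the amplitude $\langle N-1|\hat\Psi(x)|N\rangle$ between ground states is exactly proportional to $u_0(x)$. The MI, the gapless impenetrable gas and the ideal condensate therefore share one wave function. Its weight in the MI is $\sqrt{M_0/M_1}$. Every term of Eq.~(\ref{series}) adds a nonnegative amount to $n(k)$, and the first term gives (Sec.~C)
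\begin{equation}
n(2m)\;\ge\;\sqrt{M_0/M_1}\;|c_m|^2,\qquad u_0(x)=\sum_mc_me^{2imx}.
\label{bragg}
\end{equation}
The $|c_m|^2$ are the Bragg weights of the ideal condensate.

It follows that being gapped does not limit the height or the contrast of the side peaks. The mass $M_1$ vanishes with the gap. If the lattice is tuned toward a shape for which $E_{\rm g}=0$ and $c_m\ne0$, then $n(2m)\ge{\rm const}\times E_{\rm g}^{-1/2}$, while the area under $n(k)$ stays fixed. A local maximum thus forms near $k=2m$. Its height diverges, its width tends to zero and its contrast tends to one, although each state along the way is a gapped MI. For the peaks at $\pm4k_{\rm L}$ this happens in the superlattice $V_x\sin^22x+\epsilon\sin^2x$ as $\epsilon\to0$. Section~C gives a lattice where it happens at $\pm2k_{\rm L}$.

We next turn to real space. Inside the gap, $h\psi=E\psi$ has real solutions with $\psi_\pm(x+a)=-e^{\mp\kappa(E)a}\psi_\pm(x)$. The rate $\kappa(E)$ is largest at Kohn's branch point $E_*$~\cite{kohn}. Let $\kappa=\kappa(E_*)$ and $\beta=-\kappa''(E_*)$, and take $\psi_\pm$ at $E_*$ with $W(\psi_+,\psi_-)=1$. As $r=y-x\to+\infty$, uniformly in $x$,
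\begin{equation}
g^{(1)}(x,y)=\frac{Z\,e^{-\kappa r}}{R(E_*)\sqrt{2\pi\beta r}}\Big[\Phi_-(x)\Phi_+(y)+O(1/r)\Big],
\qquad \Phi_\pm(x)=e^{\pm\kappa x}\,W(u_0,u_1,\psi_\pm)(x),
\label{asym}
\end{equation}
and both $\Phi_\pm$ have the lattice period (Sec.~D). Equation~(\ref{asym}) is the exact counterpart of the fit used in Ref.~\cite{yu}. It gives $\xi=1/(\kappa a)$, an additional factor $r^{-1/2}$, the absolute amplitude and every harmonic of the modulation. For every reflection-symmetric lattice with an open gap, we show that the modulation survives the cell average. It therefore persists to infinite distance at every $V_x>0$. In Haldane's expansion for the uniform gas, by contrast, the $m$th harmonic is suppressed by $r^{-2m^2K}$, with $K$ the Luttinger parameter.

For a shallow lattice $V_x\sin^2x$, the leading term as $r\to\infty$ becomes
\begin{equation}
G^{(1)}(r)\simeq\frac{1+O(V_x)}{\sqrt{2\pi r}}\,e^{-\kappa r}\left[1+\frac{V_x^2}{256}\sin2r+O(V_x^3)\right],
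\qquad\kappa=\frac{V_x}{8}+O(V_x^2).
\label{shallow}
\end{equation}
Thus $A$ grows and $\xi$ shrinks with depth, as observed at $\gamma=2.8$~\cite{yu}. The modulation is shifted by a quarter period from the $\cos2r$ of a condensate. For this single-color lattice at $\gamma=\infty$, we do not claim that it produces a local maximum of $n(k)$.

The closed form requires $\gamma=\infty$, zero temperature and no trap. Without these restrictions we can still prove an inequality. Consider a ring with $V=V_x\sin^2x$ and any additional bounded potential $U(x)\ge0$. The gas is either in its $N$-atom ground state, with $0\le g_{\rm 1D}\le\infty$, $T=0$ and $\mu=\mathcal E_N-\mathcal E_{N-1}$ the difference of ground-state energies, or in a grand-canonical state at $T>0$ with $0<g_{\rm 1D}<\infty$. Let $\bar n_m=\sum_kP(k)\,n(k+2m)$ be the height of the $m$th peak at finite resolution. Here $P(k)=|f_k|^2$, where $f_k$ are the Fourier coefficients of any smooth normalized $f(x)\ge0$. This includes perfect resolution and Gaussians of any width. Then (Sec.~E)
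\begin{equation}
\sqrt{\frac{\bar n_1}{\bar n_0}}\;\ge\;1-\frac{2}{V_x}\left(\mu+\frac{k_{\rm B}T}{\bar n_0}\right),
\label{lock}
\end{equation}
with equality for the untrapped ideal condensate at perfect resolution. A weaker form holds at $T=0$ whenever $\mu\le\mu_0<V_x$:
\begin{equation}
\max_{1\le m\le m_0}\bar n_m\;\ge\;c\,\bar n_0
\label{lock2}
\end{equation}
for every such $P$ supported in $|k|\le1$. The constants $m_0$ and $c>0$ depend only on $V_x$ and $\mu_0$.

These bounds apply at the experimental coupling. For the untrapped ground state at unit filling and $\gamma=2.8$, a variational estimate of $\mu$ guarantees Eq.~(\ref{lock2}) for $V_x>1.14E_{\rm r}$. It guarantees a positive right side in Eq.~(\ref{lock}) for $V_x>7.1E_{\rm r}$; at smaller depths that bound must be used with the actual $\mu$. Neither bound refers to the gap or to the superfluid fraction. When the central peak grows without limit, as expected on approaching the transition from the insulating side, they force a side peak to grow with it. The subleading harmonics of the uniform gas cannot account for this, because they decay at least as fast as $r^{-2K-1/(2K)}$ and have bounded Fourier transforms.

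In conclusion, the coherence of a MI of impenetrable bosons follows in closed form from the band structure. The insulator carries the wave function of the ideal condensate, its correlations oscillate at leading order, and its side peaks can be arbitrarily sharp. At finite coupling, Eq.~(\ref{lock}) is a parameter-free constraint on equilibrium data, and it can also be read as a lower bound on $\mu$ from a measured peak ratio. An explicit solution at finite $\gamma$ remains open.

\clearpage
\appendix
\renewcommand{\appendixname}{}
\section*{Supplemental Materials}

\section{Form factors on a finite ring}

We need two identities, of types that go back to L\"owner~\cite{loewner} and Crum~\cite{crum}. Let $\chi_0,\dots,\chi_j$ and $\phi_1,\dots,\phi_j$ solve the Schr\"odinger equation for $h$ with energies $\lambda_i$ and $\varepsilon_l\ne\lambda_i$. The first identity is
\begin{equation}
\det\begin{pmatrix}\chi_i\\[2pt] \dfrac{W(\chi_i,\phi_l)}{\varepsilon_l-\lambda_i}\end{pmatrix}
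=\pm\frac{W(\chi_0,\dots,\chi_j,\phi_1,\dots,\phi_j)}{\prod_{i,l}(\varepsilon_l-\lambda_i)}.
\label{loew}
\end{equation}
The columns are labeled by $i$, the rows below the first by $l$, and the sign depends only on $j$. The identity also holds with $j+1$ functions $\phi_l$ and the first row omitted.

To prove it, we eliminate higher derivatives with the Schr\"odinger equation. Up to a sign, the Wronskian becomes the determinant in which a solution $\phi$ of energy $E$ contributes the column $(E^s\phi)_{0\le s\le j}$, $(E^s\phi')_{0\le s<j}$. The claim is now algebraic. We may therefore take the $\lambda_i$ distinct and scale all function values to one, calling the derivatives $z_i$ and $\tilde z_l$. Put $\Pi(E)=\prod_i(E-\lambda_i)$. From the column of $\phi_l$ subtract the columns of the $\chi_i$, with the Lagrange weights $\Pi(\varepsilon_l)/[(\varepsilon_l-\lambda_i)\Pi'(\lambda_i)]$. Its first $j+1$ entries vanish, and the others become $\Pi(\varepsilon_l)S_{ls}$ with
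\[
S_{ls}=\sum_i\frac{\tilde z_l-z_i}{\varepsilon_l-\lambda_i}\,\frac{\lambda_i^s}{\Pi'(\lambda_i)}.
\]
Hence the Wronskian is $\pm\Delta(\lambda)\det S\prod_l\Pi(\varepsilon_l)$, where $\Delta$ is the Vandermonde determinant. Now multiply the matrix in Eq.~(\ref{loew}) by the matrix $[\lambda_i^s/\Pi'(\lambda_i)]_{0\le i,s\le j}$, whose determinant is $\pm1/\Delta(\lambda)$. The first row becomes $(0,\dots,0,1)$ and the remaining minor is $\det S$. This proves Eq.~(\ref{loew}). The version without the first row follows in the same way, with $s\le j$ in both groups of entries.

The second identity removes a degenerate pair. If $\chi$ and $\tilde\chi$ have the same energy $\lambda$, then
\begin{equation}
W(\chi,\tilde\chi,\phi_1,\dots,\phi_j)=W(\chi,\tilde\chi)\,W(\phi_1,\dots,\phi_j)\prod_l(\lambda-\varepsilon_l).
\label{pair}
\end{equation}
Indeed, the row $\partial^{s+2}$ can be replaced by $\partial^s(\lambda-h)$, which annihilates the pair. The factor $W(\chi,\tilde\chi)$ does not depend on $x$.

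Consider a ring of length $\ell$ with an even number of cells, and an even number $N=2\nu\le\ell/a$ of impenetrable bosons. For $x_1<\dots<x_N<x_1+\ell$, the ground state is the Slater determinant of the $N$ lowest \emph{antiperiodic} orbitals $\chi_i$~\cite{girardeau}. The eigenstates of $N-1$ atoms are Slater determinants of \emph{periodic} orbitals $\phi_l$. We integrate the other $N-1$ coordinates over $(x,x+\ell)$. The form factor $\langle\phi_1\dots\phi_{N-1}|\hat\Psi(x)|N\rangle$ is then the $N\times N$ determinant with first row $\chi_i(x)$ and further rows
\begin{equation}
\int_x^{x+\ell}\bar\phi_l\chi_i\,dx'=\frac{2W(\chi_i,\bar\phi_l)(x)}{\varepsilon_l-\lambda_i}.
\label{overlap}
\end{equation}
Here we used $W(\chi_i,\bar\phi_l)'=(\lambda_i-\varepsilon_l)\chi_i\bar\phi_l$ and the antiperiodicity of the Wronskian.

All band edges belong to the periodic sector. The antiperiodic orbitals thus form $\nu$ pairs $\psi_{\pm k}/\sqrt\ell$, whose distinct energies we now call $\lambda_1,\dots,\lambda_\nu$. Since $W(\psi_{-k},\psi_k)=iE'(k)$, the Wronskian of a pair has modulus $w=|E'(k)|/\ell$. With $\Lambda(E)=\prod_b(E-\lambda_b)$, Eqs.~(\ref{loew}) and (\ref{pair}) give, up to a constant phase,
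\begin{equation}
\langle\phi_1\dots\phi_{N-1}|\hat\Psi(x)|N\rangle
=2^{N-1}\Delta(\lambda)^2\prod_bw_b\;\frac{W(\bar\phi_1,\dots,\bar\phi_{N-1})(x)}{\prod_l\Lambda(\varepsilon_l)}.
\label{ff}
\end{equation}
The determinant of $N$ rows of the form (\ref{overlap}) obeys the same formula, with $N$ orbitals and the prefactor $2^N$.

The ground state of $N-1$ atoms consists of $u_0$ and $\nu-1$ pairs. Removing the pairs with Eq.~(\ref{pair}) leaves $\langle N-1|\hat\Psi(x)|N\rangle\propto u_0(x)$.

\section{Thermodynamic limit}

Let $\ell=Na$. The periodic orbitals of the lowest band are $u_0/\sqrt\ell$, $u_1/\sqrt\ell$ and $\nu-1$ pairs with energies $\zeta_c$. Put $\Gamma(E)=\prod_c(E-\zeta_c)$ and $Y=\Lambda/\Gamma$. Let $\sigma(x)$ be the determinant of the overlaps (\ref{overlap}) for these $N$ orbitals. Removing all pairs gives $|\sigma(x)|=C_N|W(u_0,u_1)(x)|$, where
\begin{equation}
C_N=\frac{2^N\,\Delta(\lambda)^2\Delta(\zeta)^2\prod_bw_b\prod_cw_c}{\ell\,|Y(E_0)Y(E_1)|\,\prod_{b,c}(\lambda_b-\zeta_c)^2}.
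\label{CN}
\end{equation}

Call a final state generic if its $j+1$ holes lie in distinct pairs. Its unpaired lowest-band orbitals are then $u_0$, $u_1$ and the partners of the holes. We remove the intact lowest-band pairs from Eq.~(\ref{ff}) and compare with Eq.~(\ref{CN}). Up to a constant phase, and after relabeling the signs of the momenta, the form factor is
\begin{equation}
\frac{C_N}{2\,\ell^{\,j+1/2}}\,
\frac{W(u_0,u_1,\psi_{k_0},\dots,\psi_{k_j},\psi_{p_1},\dots,\psi_{p_j})(x)}{\prod_lY(E(p_l))\prod_{i,l}[E(p_l)-E(k_i)]}
\prod_{c\in{\rm holes}}\left|\frac{\Lambda(\zeta_c)}{w_c\,\Gamma'(\zeta_c)R(\zeta_c)}\right|.
\label{generic}
\end{equation}

\emph{The products.} Let $D(E)$ be half the trace of the one-cell transfer matrix, so that $\cos ka=D(E)$. It is entire, and for an open gap $D'<0$ on all of $[E_0,E_1]$~\cite{hill}. The masses are $M_i=2|D'(E_i)|/a^2$. The inverse function $e=D^{-1}$ is analytic near $[-1,1]$, so
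\[
|e(t)-e(t')|=|t-t'|\exp\eta(t,t')
\]
with $\eta$ symmetric and analytic near $[-1,1]^2$. The boundary conditions give $\lambda_b=e(t_b)$ and $\zeta_c=e(s_c)$, where $t_b$ and $s_c$ are the zeros of the Chebyshev polynomials $T_\nu$ and $U_{\nu-1}$. Define the measures
\[
\omega_0=\tfrac12(\delta_1+\delta_{-1}),\qquad\omega=\sum_b\delta_{t_b}-\sum_c\delta_{s_c}-\omega_0 .
\]
Then $\omega$ annihilates all polynomials of degree below $2\nu$ and has total variation $2\nu$. Its integral against an analytic function is therefore exponentially small in $\nu$.

We apply this to $\ln[E-e(\cdot)]$ and to $\eta(t,\cdot)$. With a relative error that vanishes uniformly in $E$,
\begin{equation}
Y(E)\simeq\sqrt{R(E)}\quad(E\ge E_2),\qquad
|Y(E(k))|\simeq\sqrt{|R(E(k))|}\,\left|\cot\frac{k\ell}{2}\right|\quad(|k|\le1).
\label{Y}
\end{equation}
The residues of the second relation give $|\Lambda(\zeta_c)/\Gamma'(\zeta_c)|\simeq2w_c\sqrt{|R(\zeta_c)|}$. Its limits at the edges give $Y(E_0),Y(E_1)=O(1/\ell)$.

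\emph{The constant.} Write $t=\cos\theta$, so that $w=N^{-1}\sin\theta\,\exp\eta(t,t)$. The factors $\exp\eta$ in Eq.~(\ref{CN}) combine into
\[
\exp\big[(\omega\otimes\omega-\omega_0\otimes\omega_0)(\eta)\big]\;\longrightarrow\;|D'(E_0)D'(E_1)|^{1/4}\sqrt{\frac{2}{E_1-E_0}} .
\]
The remaining factor is the value of $C_N$ at $\eta=0$, namely
\[
\frac{2^N\nu^2}{\ell}\prod_b\left|\frac{\sin\theta_b\,T_\nu'(t_b)}{N\,U_{\nu-1}(t_b)}\right|\prod_c\left|\frac{\sin\theta_c\,U_{\nu-1}'(s_c)}{N\,T_\nu(s_c)}\right|
=\frac{2^N\nu^2}{\ell}\prod_b\frac{\sin\theta_b}{2}\prod_c\frac1{2\sin\theta_c}=\frac1a .
\]
We used $\prod_b\sin\theta_b=2^{1-\nu}$ and $\prod_c\sin\theta_c=\nu2^{1-\nu}$. Hence $C_N\to\sqrt Z$, and $\ell^{\,j+1/2}$ times the expression (\ref{generic}) tends to $2^j\sqrt Z\,F_j(x)$.

\emph{The sum over states.} First fix $x$ with $W(u_0,u_1)(x)\ne0$, so that $|\sigma(x)|$ has a positive limit. Any form factor, generic or not, arises from $\sigma$ by replacing $j+1$ rows with the row $\chi_i(x)$ and $j$ particle rows. By Cramer's rule, it equals $\pm\sigma$ times a determinant of size $j+1$. Each entry of that determinant is the result of a single row replacement, divided by $\sigma$.

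These entries are bounded as follows. Normalized orbitals satisfy $\partial^s\psi_p=O(|p|^s)$ for $|p|\ge1$. Near an edge of the lowest band, $\psi_k$ and its derivatives differ from those of $u_0$ or $u_1$ by $O(|R|^{1/2})$, for a suitable phase. For a hole in a pair, the computation leading to Eq.~(\ref{generic}) thus gives $O(\ell^{-1/2})$ for the row $\chi_i(x)$ and $O(\ell^{-1}|p|^{-1})$ for a particle row. For a hole at $u_0$, the two entries have moduli
\[
\frac{\sqrt\ell\,|Y(E_0)\,u_1|}{2\,|W(u_0,u_1)|}\qquad\text{and}\qquad\frac{|Y(E_0)\,W(u_1,\psi_p)|}{Y(E(p))\,|W(u_0,u_1)|},
\]
which obey the same bounds. A hole at $u_1$ is analogous.

Hadamard's inequality now bounds every squared form factor by $C^{j+1}(j+1)^{j+1}\ell^{-2j-1}\prod_lp_l^{-2}$. Regard $\ell^{\,j+1/2}$ times the form factor as a step function of the momenta, with steps $2\pi/\ell$. The bound is integrable and summable with the weight $1/[j!(j+1)!]$, and the nongeneric states occupy a set of vanishing measure. By dominated convergence, the step functions converge in $L^2$ to $2^j\sqrt ZF_j(x)$. Their scalar products are $g^{(1)}(x,y)$, which proves Eq.~(\ref{series}) away from the zeros of $W(u_0,u_1)$.

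Those zeros are isolated, because $W(u_0,u_1)'=(E_0-E_1)u_0u_1$. The kinetic energy per cell is bounded, so the vectors $\hat\Psi(x)|N\rangle$ are H\"older continuous in $x$, uniformly in $N$. The $L^2$ convergence therefore extends to all $x$. The limit is given by the same formula, since $F_j$ is continuous in $x$.

\section{Heights of the interference peaks}

For a solution $\psi$ of energy $E$, Eq.~(\ref{loew}) with $j=1$ reads
\begin{equation}
W(u_0,u_1,\psi)=(E-E_0)\,u_0W(u_1,\psi)-(E-E_1)\,u_1W(u_0,\psi).
\label{W3}
\end{equation}
Take $\psi=\psi_k$ with $k=1-\delta$ and $\delta\to0$, so that $E_1-E\simeq\delta^2/M_1$. Integrating $W(u_1,\psi_k)'=(E_1-E)u_1\psi_k$ over one cell gives $(e^{-i\delta a}-1)W(u_1,\psi_k)\simeq a\delta^2/M_1$. Hence $W(u_1,\psi_k)\simeq i\delta/M_1$, and
\[
F_0(x)\to i\sqrt{(E_1-E_0)/M_1}\;u_0(x).
\]

Write $F_0=\sum_mF_{0,m}(k)\,e^{i(k-1+2m)x}$. The term $j=0$ contributes $Z|F_{0,m}(k)|^2$ to $n(k-1+2m)$. Every other term is a positive-definite kernel and contributes a nonnegative amount. The function $n(k)$ is continuous by the exponential decay shown in Sec.~D. Letting $k\to1$ proves Eq.~(\ref{bragg}).

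Now let $V$ approach a lattice with $E_{\rm g}=0$ and $c_m\ne0$. Since $D'$ vanishes inside the gap, $M_1=O(E_{\rm g})$, while $M_0$ has a positive limit. So $\mathcal H=n(2m)\ge{\rm const}\times E_{\rm g}^{-1/2}$. Because $\int n\,dk=2$, there are points on both sides of $2m$, within a distance $\mathcal H^{-1/2}$, where $n\le2\sqrt{\mathcal H}$. Between them lies a local maximum of height at least $\mathcal H$. This proves the statements on height, width and contrast.

The lattice $V_x\sin^22x$ has period $a/2$, so its first gap is closed, and the term $\epsilon\sin^2x$ opens it at first order. It has $c_2=(1-2E_0/V_x)c_0\ne0$.

For the peaks at $k=\pm2$, take $V=2v\cos2x+2d(\cos4x+\cos6x)$, with $d$ small and fixed and $v=O(d^2)$. Second-order perturbation theory gives the splitting of the lowest even and odd antiperiodic levels of one cell as $2(v-d^2/12)+O(d^3)$. It also gives $c_1=-v/4+d^2(1/64+1/144)+O(d^3)$. The levels cross transversally at $v=d^2/12+O(d^3)$, and there $c_1=d^2/576+O(d^3)\neq0$.

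\section{Long-distance behavior of the correlation function}

We use the following facts about complex band structure~\cite{kohn,marchenko}. In the lowest band, $E(k)$ and $\psi_{-k}(x)\psi_k(y)$ have period $2$ in $k$ and are analytic for $|{\rm Im}\,k|<\kappa$. Their only singularity on the line ${\rm Im}\,k=\kappa$ is a square-root branch point at $k=1+i\kappa$ (mod $2$), where $E=E_*$ and $\beta>0$.

\emph{Terms with $j\ge1$.} In Eq.~(\ref{series}) write $\bar\psi_k=\psi_{-k}$ and $|R|=-R$ for the holes. The double zeros of $R(E(k))$ at $k=0$ and $k=1$ are canceled, since both Wronskians vanish there. We can therefore shift all hole contours to ${\rm Im}\,k=\kappa'$, with $\kappa/2<\kappa'<\kappa$. On this line $E(k)$ stays a positive distance from the spectrum.

Apply Eq.~(\ref{loew}) with $(u_0,\psi_{k_0},\dots,\psi_{k_j})$ as the $\chi$'s and $(u_1,\psi_{p_1},\dots,\psi_{p_j})$ as the $\phi$'s. This writes $F_j$ as a determinant of size $j+2$, times a factor bounded by $C^{j+1}$. Each hole column carries the factor $e^{-\kappa'y}$ at $y$ and $e^{\kappa'x}$ at $x$. Once these are extracted, the row of $\psi_p$ is $O(1/|p|)$ and the other two rows are $O(1)$. By Hadamard's inequality the integrand is at most $C^{j+1}(j+2)^{j+2}e^{-(j+1)\kappa'r}\prod_lp_l^{-2}$. The terms with $j\ge1$ thus sum to $O(e^{-2\kappa'r})$, uniformly in $x$.

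\emph{The term $j=0$.} We shift the contour slightly above ${\rm Im}\,k=\kappa$, wrapping it around the vertical cut that starts at $1+i\kappa$. The horizontal parts are exponentially smaller than $e^{-\kappa r}$. Around the cut we use $E$ as the variable. The relation $W(\psi_{-k},\psi_k)=iE'(k)$ turns this part into
\[
\frac{Z}{2\pi i}\int\frac{dE}{R(E)}\,\frac{W(u_0,u_1,\psi_-)(x)\;W(u_0,u_1,\psi_+)(y)}{W(\psi_+,\psi_-)} .
\]
Here $\psi_\pm$ are taken at energy $E$, and the path crosses the real axis upward at $E_*$. The integrand is $e^{-\kappa(E)r}$ times a function that is analytic in $E$ and periodic in $x$ and $y$. The path is the steepest-descent path through $E_*$, and $\kappa(E_*+i\tau)=\kappa+\beta\tau^2/2+O(\tau^3)$. Laplace's method gives Eq.~(\ref{asym}).

\emph{The modulation does not vanish.} Let $V$ be reflection symmetric. The antiperiodic function $u_1$ is even about one of the two symmetry points in a cell, which we take as the origin. Differentiating Eq.~(\ref{W3}) gives
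\begin{equation}
W(u_0,u_1,\psi)'=(E-E_0)\,u_0'W(u_1,\psi)-(E-E_1)\,u_1'W(u_0,\psi).
\label{W3p}
\end{equation}
This vanishes at $x=0$, so $\Phi_+'(0)=\kappa\Phi_+(0)$. If $\Phi_+$ were constant, it would thus be zero. Equations~(\ref{W3}) and (\ref{W3p}) would then force $W(u_0,\psi_+)\equiv0$, which is impossible because $E_*\ne E_0$. So $\Phi_+=\sum_m\Phi_me^{2imx}$ is not constant. By symmetry $\Phi_-(x)\propto\Phi_+(-x)$. The cell average of $\Phi_-(x)\Phi_+(x+r)$ is then a nonzero multiple of $\sum_m\Phi_m^2e^{2imr}$, which is not constant either.

\emph{Shallow lattice.} Let $q=V_x/4$. Nearly-free-particle perturbation theory gives
\[
\kappa=M_1=q/2,\qquad\beta=1/(2q),\qquad R(E_*)=q,\qquad M_0=E_1-E_0=1,
\]
with relative errors $O(q)$. It also gives $u_0=1+(q/2)\cos2x+O(q^2)$, $u_1=\sqrt2\cos x+O(q)$, $e^{\kappa x}\psi_+=\cos(x-\pi/4)+O(q)$ and $\psi_-(x)=-\psi_+(-x)$. Equation~(\ref{W3}) can be written as
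\[
\Phi_+=R(E_*)\,e^{\kappa x}\left[u_0\int_x^\infty u_1\psi_+-u_1\int_x^\infty u_0\psi_+\right]
=R(E_*)\left[b\,u_0+\frac{\sqrt2}{4}\sin\Big(2x-\frac\pi4\Big)-\frac12+O(q)\right],
\]
where $b=1/q+O(1)$ is a constant. Up to a constant factor $1+O(q)$,
\[
\Phi_+(x)=\Phi_-(-x)=1+\frac q4(\cos2x+\sin2x)+O(q^2).
\]
The first harmonic is $q(1-i)/8$, so the averaged modulation is $(q^2/16)\sin2r$. Together with $Z/[R(E_*)\sqrt\beta]=1+O(q)$, this proves Eq.~(\ref{shallow}).

The normalization admits an independent check, which is not used in the proof. In the field theory at $K=1$, $G^{(1)}$ is a product of Ising order and disorder correlators. A short-distance form $r^{-1/2}$ then crosses over to $2^{1/3}e^{-1/2}\mathcal A^6\,e^{-\kappa r}/\sqrt{2\pi r}$, where $\mathcal A$ is Glaisher's constant~\cite{wmtb}. The uniform gas has $G^{(1)}\simeq2^{-1/3}e^{1/2}\mathcal A^{-6}r^{-1/2}$~\cite{vaidya}. The two constants multiply to one, in agreement with Eq.~(\ref{shallow}).

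\section{Side-peak bound at finite interaction strength}

Let $\hat{\mathcal K}=\hat H-\mu\hat N$, including the potential $U$, and let $\hat a(f)=\int f\hat\Psi\,dx$ for a smooth $f\ge0$. Denote the eigenvalues of $\hat{\mathcal K}$ by $\mathcal K_\alpha$ and their Gibbs weights by $\rho_\alpha$. The inequality $z\le e^z-1$ gives a standard stability condition~\cite{fannes},
\[
\langle\hat a^\dagger(f)[\hat a(f),\hat{\mathcal K}]\rangle
=\sum_{\alpha,\alpha'}\rho_\alpha(\mathcal K_\alpha-\mathcal K_{\alpha'})|\langle\alpha'|\hat a(f)|\alpha\rangle|^2
\le k_{\rm B}T\sum_{\alpha,\alpha'}(\rho_{\alpha'}-\rho_\alpha)|\langle\alpha'|\hat a(f)|\alpha\rangle|^2=k_{\rm B}T\|f\|^2 .
\]
In the ground state with $\mu=\mathcal E_N-\mathcal E_{N-1}$, every term of the first sum is nonpositive, so the bound holds with $T=0$.

In the sense of quadratic forms, the commutator is
\[
[\hat a(f),\hat{\mathcal K}]=\hat a((h-\mu)f)+\hat a(Uf)+g_{\rm 1D}\int f\,\hat\Psi^\dagger\hat\Psi\hat\Psi\,dx .
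\]
The bosonic ground state and the thermal density matrix are nonnegative in position space. Since $f\ge0$ and $U\ge0$, the last two terms have nonnegative expectation values when multiplied by $\hat a^\dagger(f)$. Dropping them leaves
\begin{equation}
\langle\hat a^\dagger(f)\,\hat a((h-\mu)f)\rangle\le k_{\rm B}T\|f\|^2 .
\label{stab}
\end{equation}
This no longer contains $g_{\rm 1D}$. At $T=0$ it extends to $g_{\rm 1D}=\infty$, because the ground states and their energies converge in that limit.

We average Eq.~(\ref{stab}) over all translates of a normalized $f$. With $n(k)=\langle\hat a_k^\dagger\hat a_k\rangle$,
\[
\sum_kP(k)\left[\Big(k^2+\frac{V_x}2-\mu\Big)n(k)-\frac{V_x}4\,{\rm Re}\,\langle\hat a_k^\dagger(\hat a_{k+2}+\hat a_{k-2})\rangle\right]\le k_{\rm B}T .
\]
Both $P$ and $n$ are even, so $\bar n_{-m}=\bar n_m$. Dropping $k^2$ and using the Cauchy-Schwarz inequality gives $(V_x/2-\mu)\bar n_0-(V_x/2)\sqrt{\bar n_0\bar n_1}\le k_{\rm B}T$, which is Eq.~(\ref{lock}). For the ideal condensate, $\mu=E_0$ and $c_1/c_0=1-2E_0/V_x$, so equality holds.

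To prove Eq.~(\ref{lock2}), note that Eq.~(\ref{stab}) remains true with $\mu_0$ in place of $\mu$. Choose an $a$-periodic trigonometric polynomial $Q\ge0$ of mean one such that $(V-\mu_0)Q$ has a positive mean $b_0$. A sufficiently narrow Fej\'er kernel centered on the barrier top does this. Let its degree be $m_0-1$. Insert $Q(x)f(x-x_0)$ in Eq.~(\ref{stab}) and average over $x_0$. The result is a sum of terms $P(k)\langle\hat a^\dagger_{k+2m}\hat a_{k+2m'}\rangle$ with $|m|,|m'|\le m_0$, whose coefficients are bounded for $|k|\le1$. The coefficient for $m=m'=0$ is $k^2+b_0$. With $\bar n_*=\max_{1\le m\le m_0}\bar n_m$, the Cauchy-Schwarz inequality gives $b_0\bar n_0\le C(\sqrt{\bar n_0\bar n_*}+\bar n_*)$, and hence $\bar n_*\ge c\,\bar n_0$.

Finally, we estimate $\mu$ at unit filling for $U=0$ and $T=0$. The bosonic ground state minimizes the energy among all wave functions, symmetric or not. As a trial state we may therefore multiply the ground state of $N-1$ atoms by $1+b\cos2x_N$, with $b\ge0$. Setting $\tilde g=g_{\rm 1D}/a=2\gamma/\pi^2$, we obtain
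\[
\mu\le\frac{V_x}2+\frac{2b^2-V_xb/2+\tilde g(1+b)^2}{1+b^2/2}.
\]
The choice $b=0$ gives $\mu\le V_x/2+\tilde g$, which is below $V_x$ when $V_x>2\tilde g$. Minimizing the numerator gives $\mu<V_x/2$ when $V_x>4\big[\tilde g+\sqrt{\tilde g^2+2\tilde g}\big]$. At $\gamma=2.8$, these conditions hold for $V_x>1.14$ and $V_x>7.1$, respectively.

\end{document}
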